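\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{emf}[thm]{}
\newtheorem{rem}[thm]{Remark}

\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\tb{\operatorname{tb}}
\def\rot{\operatorname{rot}}
\def\HFK{\mathit{HFK}}
\def\HFKh{\widehat{\mathit{HFK}}}
\def\x{{\mathbf x}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}

\begin{document}
\title[Dangerous self-tangencies of wave fronts]
{Dangerous self-tangencies of wave fronts that finite order invariants do not see}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold's invariant $J^+$ and its generalizations bound from below the number
of dangerous self-tangencies in a homotopy between two wave fronts. We show
that these bounds, and all other bounds coming from the topology of the
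lifted knots, can miss the true number by an arbitrarily large amount. On
every surface and in every homotopy class we construct arbitrarily many fronts
that have isotopic framed lifts and the same $J^+$-type invariants of finite
order, while a homotopy between any two of them has at least a prescribed
number of dangerous self-tangencies. The main step is the construction of
Legendrian knots with zero rotation number that are arbitrarily many
Legendrian crossing changes away from their own Legendrian mirrors.
\end{abstract}

\maketitle

Surfaces are smooth and connected, and they need not be compact or orientable.
Fronts and knots are closed and oriented. Floer homology is taken with
coefficients in $\F=\mathbb Z/2$.

\section{Introduction}
A wave front on a surface $F$ carries at each of its points a direction of
propagation. These directions form a Legendrian curve in the spherical
cotangent bundle $ST^*F$. The curve has a double point exactly when two
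branches of the front touch and move in the same direction. Such a
self-tangency is called {\em dangerous\/}, and propagation cannot create one.
Thus the least number $d(L,L')$ of dangerous self-tangencies in a homotopy
from $L$ to $L'$ measures how far the two fronts are from being stages of one
wave.

V.~Arnold~\cite{Arnold} estimated this number for planar fronts by means of
his invariant $J^+$. V.~Tchernov~\cite{Tchernov} described all the order one
invariants of this type on an arbitrary surface, and these give finer
estimates. It turned out that invariants of finite order are topological.
D.~Fuchs and S.~Tabachnikov~\cite{FT} showed that in $\R^3$ they see only the
framed knot type and the rotation number, and Tchernov~\cite{Tchernov2}
extended this to a large class of contact manifolds.

The distance $d$ itself is not topological. Yu.~Chekanov~\cite{Chekanov}
found nonisotopic Legendrian knots with the same topological data, and
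L.~Ng found such pairs among Legendrian mirrors~\cite{NgMirror} and among
plane curves~\cite{NgCurves}. This leaves open whether the topology
determines $d$ up to a bounded error. It is known that topologically
identical Legendrian knots may need arbitrarily many {\em stabilizations\/}
to become isotopic, see J.~Etnyre and K.~Honda~\cite{EH}, and
also~\cite{ELT},~\cite{CEM}. But a double stabilization is a very special
dangerous self-tangency. A general one changes the knot type and may destroy
the spheres and tori on which those proofs rely.

In this paper we show that the error is unbounded on every surface and in
every homotopy class of fronts, see Theorem~\ref{main}. We use a sequence of
integer invariants $\nu_a$, extracted from the Legendrian invariant of
P.~Ozsv\'ath, Z.~Szab\'o, and D.~Thurston~\cite{OST}. They behave much like
$J^+$: where $J^+$ increases by $2$, they increase by $0$, $1$, or $2$.
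However, their values on topologically identical knots can be arbitrarily far
apart. On our basic examples the resulting lower bound for $d$ is sharp up to
a universal factor, see Theorem~\ref{mirror}. We do not compute the exact
distances, and we do not settle whether invariants of finite order determine
the topological type of the lift.

Several ingredients of the proof have precedents. Torsion in knot Floer
homology was used to bound the topological Gordian distance by A.~Alishahi and
E.~Eftekhary~\cite{AE}. That cabling makes this torsion long was exploited by
J.~Hom, T.~Lidman, and J.~Park~\cite{HLP} and by G.~Guth~\cite{Guth}. The
behavior of the invariant of~\cite{OST} under the resolution of a positive
crossing is due to J.~Baldwin~\cite{Baldwin}, and its behavior on grid
diagrams of cables was studied by A.~Chakraborty~\cite{Chakraborty}. Our test
for its indivisibility is the one used by W.~Chongchitmate and Ng~\cite{CN}.

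\section{Basic facts and definitions}

\subsection{Fronts}
We denote by $\mathcal L$ the space of cooriented fronts on $F$, that is, the
space of Legendrian immersions of $S^1$ into $ST^*F$. The lift $l$ of a generic
front $L$ is a knot, and the contact planes give it a framing. A generic path
in $\mathcal L$ is a Legendrian isotopy except at finitely many moments of
dangerous self-tangency.

\begin{defin}[of the distance]
For generic fronts $L$ and $L'$ from one connected component of $\mathcal L$
we put $d(L,L')$ to be the least number of dangerous self-tangencies on a
generic path from $L$ to $L'$.
\end{defin}

A {\em $J^+$-type invariant\/} is a Legendrian isotopy invariant of the lifts
with values in an Abelian group. It has {\em order at most $n$\/} if, for every
front with $n+1$ dangerous self-tangencies, the alternating sum of its values
on the $2^{n+1}$ resolutions is zero.

\subsection{Legendrian knots in $\R^3$}
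We equip $\R^3$ with the contact form $dz-y\,dx$ and draw Legendrian knots by
their fronts in the $(x,z)$-plane. We write $\tb$ and $\rot$ for the
Thurston--Bennequin and rotation numbers, and $S_\pm$ for the two
stabilizations. The {\em Legendrian mirror\/} $\mu\Lambda$ is the image of
$\Lambda$ under the rotation $(x,y,z)\mapsto(x,-y,-z)$. It has the same knot
type and $\tb$ as $\Lambda$ and the opposite rotation number. We have
$\mu S_-=S_+\mu$.

A {\em crossing change\/} is a transversal passage through a Legendrian curve
with one double point, at which the two velocity vectors are linearly
independent. This is what a generic dangerous self-tangency does to the lift.
We denote by $d(\Lambda,\Lambda')$ the least number of crossing changes in a
Legendrian homotopy from $\Lambda$ to $\Lambda'$.

\begin{emf}\label{model}{\em The local model.\/}
Area-preserving affine maps of the $(x,y)$-plane lift to contactomorphisms.
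Hence a contact isotopy makes $dx$ positive on both velocity vectors at the
double point. After this the front has a quadratic tangency of two arcs
directed to the right. In one resolution $\Lambda_-$ the two arcs are
disjoint. In the other resolution $\Lambda_+$ they cross twice, and
$\tb(\Lambda_+)=\tb(\Lambda_-)+2$. We call the passage from $\Lambda_-$ to
$\Lambda_+$ {\em positive\/}.
\end{emf}

\begin{emf}\label{standard}{\em Standard facts\/} (see~\cite{FT}).

1. Two Legendrian knots in $\R^3$ are Legendrian homotopic if and only if their
rotation numbers are equal.

2. The knot $S_+S_-\Lambda$ is obtained from $\Lambda$ by one crossing change,
which can be performed near any short arc of $\Lambda$.

3. If $\Lambda$ and $\Lambda'$ have the same knot type, $\tb$, and $\rot$, then
$(S_+S_-)^m\Lambda$ and $(S_+S_-)^m\Lambda'$ are Legendrian isotopic for all
large $m$.

We also use connected sums, see~\cite{FT},~\cite{EH}. If $L$ is a generic
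front on $F$ and $\Lambda\subset\R^3$, then $L\#\Lambda$ is the front of the
knot obtained by tying a small copy of $\Lambda$ into $l$ inside a Darboux
ball.
\end{emf}

\section{Lower bounds for the number of dangerous self-tangencies}

\subsection{Fronts on an arbitrary surface}

\begin{thm}\label{main}
Let $F$ be a surface, $\mathcal C$ a connected component of $\mathcal L$, and
$N$, $k$ positive integers. Then there exist generic fronts
$L_0,\dots,L_k\in\mathcal C$ with the following properties.
\begin{description}
\item[\textrm{I}] Their lifts are isotopic as framed knots in $ST^*F$.
\item[\textrm{II}] Every $J^+$-type invariant of finite order, with values in
any Abelian group, takes the same value on all of them.
\item[\textrm{III}] $d(L_i,L_j)\geq N$ for all $i\neq j$.
\end{description}
\end{thm}

For the proof of Theorem~\ref{main} see Section~\ref{pfmain}.

Thus the map that sends a Legendrian knot from $\mathcal C$ to the underlying
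framed knot is never a quasi-isometric embedding for the crossing change
metrics.

\subsection{Legendrian mirrors}

\begin{thm}\label{mirror}
There exist constants $p_0$ and $c$ such that for every integer $p\geq p_0$
there is a Legendrian knot $A_p\subset\R^3$ with $\rot(A_p)=0$ and
$$p\leq d(A_p,\mu A_p)\leq cp.$$
Moreover, every generic Legendrian homotopy from $A_p$ to $\mu A_p$ has at least
$p/2$ crossing changes of each sign.
\end{thm}

For the proof of Theorem~\ref{mirror} see Section~\ref{pfmirror}.

\subsection{The invariants $\nu_a$}

\begin{emf}\label{theta}{\em The class $\theta$.\/}
For a Legendrian knot $\Lambda\subset\R^3$ we denote by $H(\Lambda)$ the knot
Floer homology $\HFK^-$ of the topological mirror image of $\Lambda$. It is a
finitely generated $\F[U]$-module with a Maslov grading $M$ and an Alexander
grading $A$, which $U$ lowers by $2$ and $1$ respectively. It contains the
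homogeneous class $\theta(\Lambda)=\lambda^+(\Lambda)$ of~\cite{OST}, which has
the following properties.

1. Up to isomorphism the pair $(H(\Lambda),\theta(\Lambda))$ is a Legendrian
isotopy invariant, and $A(\theta)=(\tb-\rot+1)/2$
\cite[Theorem~1.1]{OST}.

2. The pairs corresponding to $S_-\Lambda$ and $S_+\Lambda$ are isomorphic to
$(H(\Lambda),\theta(\Lambda))$ and $(H(\Lambda),U\theta(\Lambda))$ respectively
\cite[Theorem~1.3]{OST}.

3. The K\"unneth map embeds $H(\Lambda)\otimes_{\F[U]}H(\Lambda')$ into
$H(\Lambda\#\Lambda')$ as a direct summand and sends
$\theta(\Lambda)\otimes\theta(\Lambda')$ to $\theta(\Lambda\#\Lambda')$.
See~\cite{Vertesi}, or~\cite{LOSS} together with~\cite{BVV}.
\end{emf}

\begin{defin}[of $\nu_a$]
For a positive integer $a$ put
$$\nu_a(\Lambda)=\min\{j\geq 0\ :\ U^j\theta(\Lambda)\in U^aH(\Lambda)\}.$$
We call $\Lambda$ {\em $a$-primitive\/} if some $\F[U]$-homomorphism
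$H(\Lambda)\to\F[U]/(U^a)$ sends $\theta(\Lambda)$ to $1$.
\end{defin}

\begin{emf}\label{easy}{\em First properties.\/}
We have $0\leq\nu_a\leq a$, and $\nu_a=a$ on $a$-primitive knots.
By~\ref{theta}.2,
$$\nu_a(S_-\Lambda)=\nu_a(\Lambda),\qquad
\nu_a(S_+\Lambda)=\max(\nu_a(\Lambda)-1,0).$$
In particular $\nu_a(S_+^a\Lambda)=0$. An $a$-primitive knot is $b$-primitive
for all $b\leq a$. Negative stabilizations and connected sums of
$a$-primitive knots are $a$-primitive, by~\ref{theta}.2 and~\ref{theta}.3.
\end{emf}

\begin{thm}\label{jump}
Let $\Lambda_+$ be obtained from $\Lambda_-$ by a positive crossing change.
Then there exist $\F[U]$-homomorphisms $\Phi:H(\Lambda_+)\to H(\Lambda_-)$ and
$\Psi:H(\Lambda_-)\to H(\Lambda_+)$ such that
$$\Phi(\theta(\Lambda_+))=\theta(\Lambda_-),\qquad
\Psi(\theta(\Lambda_-))=U^2\theta(\Lambda_+).$$
Consequently $0\leq\nu_a(\Lambda_+)-\nu_a(\Lambda_-)\leq 2$ for every $a$.
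\end{thm}

For the proof of Theorem~\ref{jump} see Section~\ref{pfjump}.

\section{Proof of Theorem~\ref{jump}}\label{pfjump}

\subsection{Grid diagrams}\label{grids}
We follow the conventions of~\cite{OST}. A grid diagram $G$ has one $X$ and one
$O$ in each row and in each column. Join $O$ to $X$ in the rows and $X$ to $O$
in the columns. Smooth the northwest and southeast corners of this polygon,
turn the other corners into cusps, and rotate the picture by $45^\circ$
clockwise. The result is the front of a Legendrian knot $\Lambda$, and every
Legendrian knot arises in this way.

Regard $G$ as drawn on a torus. A {\em state\/} is a set of lattice points with
one point on each horizontal and on each vertical circle. A rectangle {\em from
$\x$ to $\y$\/} has its southwest and northeast corners in $\x$ and its other two
corners in $\y$, and the two states agree elsewhere. The complex $C(G)$ is
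freely generated by the states over $R=\F[U_1,\dots,U_n]$, with one variable
for each $O$. The differential counts the rectangles whose interiors contain no
$X$ and no point of the state. Each of them is weighted by the product of the
variables of the $O$'s inside it. The multiplications by all the $U_i$ are
homotopic through $R$-linear homotopies~\cite[Chapter~4]{OSS}, and the homology
is $H(\Lambda)$. The class $\theta(\Lambda)$ is represented by the state $\z$
consisting of the northeast corners of the squares marked by $X$.

Let $\bar C(G)$ be obtained from $C(G)$ by setting all the $U_i$ equal to $U$.

\begin{lem}\label{collapse}
The quotient map induces a split injection of $\F[U]$-modules
$H(\Lambda)\to H_*(\bar C(G))$.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{collapse}.\/}
Let $Q$ be the Koszul complex of the regular sequence
$U_2-U_1,\dots,U_n-U_1$. Since $C(G)$ is free, the natural map
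$C(G)\otimes_RQ\to\bar C(G)$ is a quasi-isomorphism. The complex
$C(G)\otimes_RQ$ is obtained from $C(G)$ by taking, one after another, the
mapping cones of the multiplications by $U_i-U_1$. Each of these maps is
$R$-linearly null-homotopic. Hence the inclusion
$C(G)\to C(G)\otimes_RQ$ has an $R$-linear chain retraction.
\qed
\end{emf}

\subsection{Construction of the homomorphisms}
Draw $\Lambda_-$ as in~\ref{model} and approximate its front by a grid diagram
$G_-$ in which the two arcs are very close parallel staircases going north and
east. The northwest corners of such staircases are marked by $O$. We arrange
that two pairs of nested northwest corners occupy two disjoint $2\times2$
blocks. Each block has $O$'s in its northwest and southeast squares and no
other markings.

In both blocks move the $O$'s to the northeast and southwest squares. In each
block this creates one crossing of the two arcs. Hence the new diagram $G_+$
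represents $\Lambda_+$. The two diagrams have the same $X$'s, the same states,
and the same state $\z$.

Let $\chi(\x)\in\{0,1,2\}$ be the number of centers of the two blocks that
belong to $\x$. For a rectangle $r$ from $\x$ to $\y$ let $O_\pm(r)$ be the
number of $O$'s of $G_\pm$ in $r$. A block contributes to $O_+(r)-O_-(r)$ only
if its center is a corner of $r$. The contribution is $1$ for a southwest or
northeast corner and $-1$ for the other two. Therefore
$$O_+(r)-O_-(r)=\chi(\x)-\chi(\y).$$
It follows that
$$\x\mapsto U^{\chi(\x)}\x\qquad\text{and}\qquad\x\mapsto U^{2-\chi(\x)}\x$$
are chain maps $\bar C(G_+)\to\bar C(G_-)$ and $\bar C(G_-)\to\bar C(G_+)$
respectively. The blocks contain no $X$, so $\chi(\z)=0$. Composing the
induced maps with the injections and retractions of Lemma~\ref{collapse}, we
get $\Phi$ and $\Psi$.

If $U^j\theta(\Lambda_+)$ is divisible by $U^a$, then so is its image
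$U^j\theta(\Lambda_-)$ under $\Phi$. If $U^j\theta(\Lambda_-)$ is divisible by
$U^a$, then so is its image $U^{j+2}\theta(\Lambda_+)$ under $\Psi$. This gives
the two inequalities and finishes the proof of Theorem~\ref{jump}.
\qed

\section{Proof of Theorem~\ref{mirror}}\label{pfmirror}
We start with a knot $\Lambda_0$ of rotation number $1$ whose class $\theta$ is
not divisible by $U$. We show that its sufficiently positive $p$-cables are
$p$-primitive. They have rotation number $p$, and $A_p$ is obtained from one of
them by $p$ negative stabilizations.

\subsection{Legendrian cables}\label{cables}
Fix $p\geq2$. Let $\delta=\sigma_1\cdots\sigma_{p-1}$, and let $\Delta$ be the
positive half twist on $p$ strands. For a Legendrian knot $\Lambda$ and
$m\geq1$, take $p$ copies of the front of $\Lambda$ slightly shifted in the
$z$-direction, and insert the positive braid $\delta\Delta^{2m}$ into this band.
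Denote the resulting knot by $\Lambda(p,m)$. It is a Legendrian satellite in the
sense of~\cite{NT}, so its isotopy class depends only on that of $\Lambda$, and
the crossings of the braid can be slid along the band. Since
$\Delta\delta=\delta'\Delta$ for $\delta'=\sigma_{p-1}\cdots\sigma_1$, replacing
$\delta$ by $\delta'$ does not change the knot. In particular
$\mu(\Lambda(p,m))=(\mu\Lambda)(p,m)$.

If $K$ is the knot type of $\Lambda$ and $n=\tb(\Lambda)+m$, then $\Lambda(p,m)$
has the type of the cable $K_{p,pn+1}$. Counting crossings and cusps we get
\begin{equation}\label{classical}
\tb(\Lambda(p,m))=p\tb(\Lambda)+(p-1)(pn+1),\qquad
\rot(\Lambda(p,m))=p\rot(\Lambda).
\end{equation}

\begin{emf}\label{nested}{\em Nested cusps.\/}
Take $p$ nested cusps without crossings, and push each of them out through the
upper branches of all the cusps surrounding it. These are Legendrian
Reidemeister moves. The result consists of $p$ vertically shifted copies of a
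cusp together with a half twist of their upper branches. Thus using nested
cusps in place of shifted ones amounts to inserting $\Delta$ into the band.

Apply this to the two cusps of a zigzag. The shifted copies of the zigzag
together with $\Delta^2$ become $p$ disjoint zigzags, one on each strand. Hence
\begin{equation}\label{stabcable}
(S_\pm\Lambda)(p,m+1)=S_\pm^p\bigl(\Lambda(p,m)\bigr).
\end{equation}
\end{emf}

\subsection{The knot $\Lambda_0$}
Let $G_0$ be the grid diagram of size $11$ whose $i$-th column has its $X$ in
row $4i$ and its $O$ in row $4i+5$ modulo $11$. Columns are numbered from left
to right and rows from bottom to top, starting with $0$. The $O$ of column $i$
lies in the same row as the $X$ of column $i+4$, so $G_0$ represents a knot
$\Lambda_0$. The markings and the types of the corresponding corners are as
follows.
$$
\begin{array}{c|ccccccccccc}
\text{column}&0&1&2&3&4&5&6&7&8&9&10\\ \hline
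\text{row of }X&0&4&8&1&5&9&2&6&10&3&7\\
\text{corner}&\mathrm{sw}&\mathrm{sw}&\mathrm{nw}&\mathrm{sw}&\mathrm{se}&
\mathrm{ne}&\mathrm{se}&\mathrm{ne}&\mathrm{ne}&\mathrm{se}&\mathrm{ne}\\ \hline
\text{row of }O&5&9&2&6&10&3&7&0&4&8&1\\
\text{corner}&\mathrm{nw}&\mathrm{nw}&\mathrm{sw}&\mathrm{nw}&\mathrm{nw}&
\mathrm{sw}&\mathrm{nw}&\mathrm{se}&\mathrm{se}&\mathrm{ne}&\mathrm{se}
\end{array}
$$
The cusps directed downwards are the northeast $X$'s and the southwest $O$'s,
and there are six of them. The other four cusps are directed upwards. Hence
$\rot(\Lambda_0)=1$.

\begin{lem}\label{indivisible}
For $p\geq2$ and $m\geq10$ the class $\theta(\Lambda_0(p,m))$ is not divisible
by $U$.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{indivisible}.\/}
Subdivide each square of $G_0$ into a $p\times p$ block. Replace each marking by
$p$ markings of the same kind on the southwest-northeast diagonal of its block.
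At a cusp this produces $p$ nested cusps, and at a smooth corner it produces a
half twist. By~\ref{nested} each of the $22$ corners contributes $\Delta$ to the
band. By placing the markings of a block at a smooth corner according to
another permutation, we can get any positive permutation braid there. Do this
in the $O$-blocks of columns $0$ and $1$, so as to get $\delta$ and the trivial
braid. The resulting diagram $G$ represents $\Lambda_0(p,10)$.

We claim that every rectangle $r$ in $G$ that ends at $\z$ contains an $O$. The
northwest and southeast corners of $r$ are the northeast corners of two squares
marked by $X$. Suppose first that these squares lie in one block. Then $r$
contains the part outside this block of a column or of a row through the block.
That part contains an $O$.

Suppose that they lie in different blocks. The diagram $G_0$ is invariant under
the translation by $(1,4)$, and we will use nothing about the positions of the
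$O$'s within their blocks. So we may assume that the first block is in column
$0$ and row $0$. Call $-j\bmod 11$ the {\em depth\/} of row $j$ of $G_0$. The
second block is in a column $s\in\{1,\dots,10\}$ at depth $t=7s\bmod11$.
Horizontally, $r$ covers the block columns $1,\dots,s-1$ and at least one
column of the block column $s$. Vertically, it covers the block rows of depths
$1,\dots,t-1$ and at least one row of the block row of depth $0$.

The $O$-blocks of columns $1$, $4$, and $7$ have depths $2$, $1$, and $0$
respectively. There are three cases.

a) If $t\geq3$, then $r$ contains a whole column of the first of these blocks.

b) If $t=2$, then $s=5$, and $r$ contains the second block.

c) If $t=1$, then $s=8$, and $r$ contains a whole row of the third block.

This proves the claim. It implies that setting all the $U_i$ to zero and taking
the coefficient of $\z$ is a chain map $C(G)\to\F$. The induced map sends
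$\theta$ to $1$ and the multiples of $U$ to $0$. This proves the lemma for
$m=10$.

The full twist $\Delta^2$ is the product of the braids
$\sigma_i\cdots\sigma_1\sigma_1\cdots\sigma_i$, $i=1,\dots,p-1$. Each of these is
built by successively inserting squares of generators. Hence
$\Lambda_0(p,m+1)$ is obtained from $\Lambda_0(p,m)$ by positive crossing
changes. By Theorem~\ref{jump} there is a homomorphism taking
$\theta(\Lambda_0(p,m+1))$ to $\theta(\Lambda_0(p,m))$, and the lemma follows by
induction.
\qed
\end{emf}

\subsection{Torsion in the Floer homology of cables}

\begin{emf}\label{floer}{\em Facts on knot Floer homology.\/}

1. The knot Floer complex of a knot $K$ (see~\cite{OS}) can be represented by a
finitely generated free bigraded complex $\mathcal K$ over $\F[U,V]$ whose
differential vanishes modulo $(U,V)$. We have
$\mathcal K/(U,V)=\HFKh(K)$ and $H_*(\mathcal K/V)=\HFK^-(K)$. If $U^iV^jx$
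occurs in $\partial y$, then
$$A(x)=A(y)+i-j,\qquad M(x)=M(y)+2i-1.$$
In a suitable homogeneous basis $\mathcal K/V$ is the direct sum of one
generator with $M=2A$ and of {\em arrows\/} $\partial y=U^\ell x$ with
$\ell\geq1$. The complex of the mirror image of $K$ is dual to $\mathcal K$.
Exchanging $U$ with $V$ and reversing the sign of $A$ gives a complex homotopy
equivalent to $\mathcal K$.

2. The length $\ell$ of every arrow is less than the bridge number of $K$
(A.~Juh\'asz, M.~Miller, and I.~Zemke~\cite{JMZ}).

3. Let $K$ have genus $g_0$. There is a number $w$, depending only on $K$, with
the following property. Fix $p\geq2$ and $D>0$, let $n$ be sufficiently large,
and put $g=pg_0+p(p-1)n/2$. Then in Alexander gradings $s\geq g-D$ the group
$\HFKh(K_{p,pn+1},s)$ vanishes unless $s=g-pk$ or $s=g-pk-1$ for an integer
$k\geq0$. In these two gradings it is supported in Maslov degrees from $-2k-w$
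to $-2k+w$.

The last fact is part of M.~Hedden's Theorem~1.2 in~\cite{Hedden}. That theorem
identifies these groups with the homology of the $(k-g_0)$-th level of the
filtration defined by $K$, shifted down in degree by $2(k-g_0)$ and
$2(k-g_0)+1$ respectively. Its proof shows that, for large $n$, its range
includes any prescribed number of top Alexander gradings.
\end{emf}

\begin{lem}\label{long}
Let $K$, $w$, and $g$ be as in~\ref{floer}.3. Fix $p\geq w+3$ and $k\geq0$, and
let $n$ be sufficiently large. Decompose $\HFK^-$ of the mirror image of
$K_{p,pn+1}$ into cyclic modules with homogeneous generators. Then every summand
whose generator has Alexander grading $s=g-pk$ is either free or isomorphic to
$\F[U]/(U^\ell)$ with $\ell\geq p$.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{long}.\/}
Let $b$ be the bridge number of $K$. The bridge number of $K_{p,pn+1}$ is at
most $pb$. Take $n$ so large that~\ref{floer}.3 holds with $D=p(k+b+1)$ and that
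$s>w$. Let $\mathcal K$ be the complex of $K_{p,pn+1}$, and put
$W_i=\HFKh(K_{p,pn+1},i)$. Write its differential as
$$\partial=U\partial_U+V\partial_V+(\text{terms of higher degree in $U$ and $V$}),$$
where $\partial_U:W_i\to W_{i+1}$ and $\partial_V:W_i\to W_{i-1}$. The
coefficient of $UV$ in $\partial^2=0$ gives
$\partial_U\partial_V=\partial_V\partial_U$.

First we show that $\partial_U:W_{s-1}\to W_s$ is surjective. Choose a basis of
$\mathcal K/V$ as in~\ref{floer}.1. On $W_s$ we have $M\leq w<2s$, so every basis
element of $W_s$ is an end of an arrow $\partial y=U^\ell x$.
By~\ref{floer}.2 we have $\ell<pb$, so both ends lie in the range
of~\ref{floer}.3. Hence there are $k_1\leq k_2$ such that
$$A(x)\in\{g-pk_1,\,g-pk_1-1\},\qquad A(y)\in\{g-pk_2,\,g-pk_2-1\}.$$
If $h=k_2-k_1$ is positive, then $\ell\geq ph-1$, and
$$2ph-3\leq2\ell-1=M(x)-M(y)\leq2h+2w.$$
This is impossible for $p\geq w+3$. Thus $k_1=k_2$, which forces $x\in W_s$,
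$y\in W_{s-1}$, and $\ell=1$. This proves the surjectivity.

Since $p\geq3$, we have $W_{s-2}=0$. Therefore
$\partial_V\partial_U=\partial_U\partial_V=0$ on $W_{s-1}$, and so
$\partial_V=0$ on $W_s$.

By the duality and the symmetry from~\ref{floer}.1, the module in the statement
is the homology of the dual of $\mathcal K/U$, with $V$ renamed $U$. Here the
element dual to $y$ has Alexander grading $A(y)$. Hence a summand
$\F[U]/(U^\ell)$ generated in grading $s$ corresponds to an arrow
$\partial y=V^\ell x$ of $\mathcal K/U$ with $y\in W_s$ and $x\in W_{s-\ell}$. The
case $\ell=1$ is excluded because $\partial_V=0$ on $W_s$. The cases
$2\leq\ell\leq p-1$ are excluded because then $W_{s-\ell}=0$.
\qed
\end{emf}

\begin{prop}\label{primitive}
There exists $p_0$ such that for every $p\geq p_0$ and all sufficiently large
$m$ the knot $\Lambda_0(p,m)$ is $p$-primitive.
\end{prop}

\begin{emf}{\em Proof of Proposition~\ref{primitive}.\/}
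Let $K$ be the knot type of $\Lambda_0$, and put $p_0=w+3$.
By~\ref{theta}.1 and~\eqref{classical}, the class $\theta(\Lambda_0(p,m))$ has
Alexander grading
$$p\,A(\theta(\Lambda_0))+\frac{p(p-1)n}{2}=g-pk,\qquad
\text{where }k=g_0-A(\theta(\Lambda_0)).$$
The integer $k$ does not depend on $m$, and it is nonnegative by Bennequin's
inequality. Decompose $H(\Lambda_0(p,m))$ as in Lemma~\ref{long}. By
Lemma~\ref{indivisible}, the component of $\theta$ in one of the summands is not
divisible by $U$. Being homogeneous, this component is the generator of the
summand, and the generator has Alexander grading $g-pk$. By Lemma~\ref{long}
the summand maps onto $\F[U]/(U^p)$, with the generator going to $1$.
\qed
\end{emf}

\subsection{The knots $A_p$}\label{Ap}
For $p\geq p_0$ choose $m$ as in Proposition~\ref{primitive} and put
$$A_p=S_-^p\bigl(\Lambda_0(p,m)\bigr),\qquad
B_p=\mu A_p=S_+^p\bigl((\mu\Lambda_0)(p,m)\bigr).$$
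By~\eqref{classical} both knots have rotation number $0$. The knot $A_p$ is
$p$-primitive, and $B_p$ is a $p$-fold positive stabilization. Hence
$\nu_p(A_p)=p$ and $\nu_p(B_p)=0$, see~\ref{easy}.

By Theorem~\ref{jump} every generic homotopy from $B_p$ to $A_p$ has at least
$p/2$ positive crossing changes. Since $\tb(A_p)=\tb(B_p)$, it has the same
number of negative ones. This proves the lower bound.

The knots $S_-\Lambda_0$ and $S_+\mu\Lambda_0$ have the same knot type, $\tb$,
and $\rot$. By~\ref{standard}.3 they become isotopic after some number $r$ of
double stabilizations. By~\eqref{stabcable},
\begin{align*}
(S_+S_-)^{rp}A_p&=\bigl((S_+S_-)^rS_-\Lambda_0\bigr)(p,m+2r+1),\\
(S_+S_-)^{rp}B_p&=\bigl((S_+S_-)^rS_+\mu\Lambda_0\bigr)(p,m+2r+1).
\end{align*}
The right-hand sides are isotopic. Now~\ref{standard}.2 gives
$d(A_p,B_p)\leq2rp$, and $r$ does not depend on $p$. This finishes the proof of
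Theorem~\ref{mirror}.
\qed

\section{Proof of Theorem~\ref{main}}\label{pfmain}

\subsection{A fixed summand has a bounded effect}

\begin{lem}\label{summand}
For every Legendrian knot $J\subset\R^3$ there exists $c(J)$ such that
$|\nu_a(J\#P)-\nu_a(P)|\leq c(J)$ for all $a$ and all Legendrian knots $P$.
\end{lem}

\begin{emf}{\em Proof of Lemma~\ref{summand}.\/}
By~\ref{standard}.1 there is a generic homotopy from $J$ to the standard unknot
stabilized $|\rot(J)|$ times. Let it have $u$ crossing changes. A small summand
$P$ can be carried along this homotopy, away from the double points. Thus
$J\#P$ is $u$ crossing changes away from a $|\rot(J)|$-fold stabilization of
$P$. By Theorem~\ref{jump} and~\ref{easy} we can take $c(J)=2u+|\rot(J)|$.
\qed
\end{emf}

\subsection{Lifting to $\R^3$}\label{lifting}
We may assume that $F$ has no boundary. Fix a generic front $L\in\mathcal C$. We
choose a covering $Y\to ST^*F$ as follows.

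a) If $F$ is $S^2$ or $\R P^2$, then $Y$ is the standard contact sphere $S^3$,
which covers $ST^*F$ with degree $2$ or $4$. A homotopy of knots misses a point
of $S^3$, so we regard it as lying in $\R^3$.

b) Otherwise $\pi_1(F)$ is torsion free. Let $\gamma\in\pi_1(F)$ be the class of
$L$. Let $\tilde F$ be the covering of $F$ corresponding to the subgroup
generated by $\gamma$ if $\gamma$ preserves orientation, and by $\gamma^2$ if it
does not. Put $Y=ST^*\tilde F$. The surface $\tilde F$ is a plane or an open
annulus, and we fix an embedding of it into $\R^2$. Then
$Y\subset ST^*\R^2=J^1S^1$. The fiberwise contractions of $J^1S^1$ are
contactomorphisms. They move any compact set into a small neighborhood of the
zero section, which we identify with a neighborhood of the standard unknot in
$\R^3$. In this way Legendrian knots and homotopies in $Y$ give Legendrian knots
and homotopies in $\R^3$, well defined up to isotopy.

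In both cases $l$ has a closed lift to $Y$ that covers it with a degree
$e\leq4$. Fix such a lift, and denote by $J$ the corresponding knot in $\R^3$.
All the maps used can be taken to preserve the coorientations of the contact
structures. So the corresponding lift of $L\#\Lambda$ is $J\#e\Lambda$, where
$e\Lambda$ is the sum of $e$ copies of $\Lambda$.

A generic path in $\mathcal C$ starting at $L\#\Lambda$ lifts to a Legendrian
homotopy starting at $J\#e\Lambda$. Each dangerous self-tangency gives at most
$e$ simultaneous double points of the lifted curve, and there are no other
double points. By Theorem~\ref{jump}, each dangerous self-tangency changes
$\nu_a$ of the lift by at most $2e\leq8$.

\subsection{Construction of the fronts}
We choose $p_0\leq p_1\leq\dots\leq p_k$ inductively. Given $p_1,\dots,p_i$, where
$0\leq i<k$, put
$$J_i=J\#e(B_{p_1}\#\cdots\#B_{p_i}),$$
and choose $p_{i+1}\geq\max(p_i,\,c(J_i)+8N)$. For $i=0,\dots,k$ put
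$$R_i=B_{p_1}\#\cdots\#B_{p_i}\#A_{p_{i+1}}\#\cdots\#A_{p_k},\qquad L_i=L\#R_i.$$
The knots $R_i$ have the same knot type, the same $\tb$, and rotation number
$0$. By~\ref{standard}.1 all the $L_i$ belong to $\mathcal C$.

\begin{emf}{\em Statements\/} I {\em and\/} II.
Let $L_i^m$ be the front $L\#(S_+S_-)^mR_i$. By~\ref{standard}.3 the lifts of
$L_i^m$ and $L_j^m$ are Legendrian isotopic for large $m$. As framed knots they
are the lifts of $L_i$ and $L_j$ with the framings lowered by $2m$. This
proves~I.

For~II we repeat the argument of Fuchs and Tabachnikov. Let $v$ have order at
most $n$, and put $f(m)=v(L_i^m)-v(L_j^m)$. Apply the definition of the order to
$n+1$ disjoint copies of the crossing change from~\ref{standard}.2. It shows
that the $(n+1)$-st difference of $f$ is zero. So $f(m)$ is an integer linear
combination of $f(m+1),\dots,f(m+n+1)$. Since $f$ vanishes for large $m$, we get
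$f(0)=0$.
\end{emf}

\begin{emf}{\em Statement\/} III.
Let $i<j$, put $a=p_{i+1}$, and consider a generic path from $L_i$ to $L_j$. Its
lift starts at $J_i\#P$, where $P=e(A_{p_{i+1}}\#\cdots\#A_{p_k})$.
By~\ref{easy} and~\ref{Ap} the knot $P$ is $a$-primitive. Lemma~\ref{summand}
gives
$$\nu_a(J_i\#P)\geq a-c(J_i)\geq8N.$$
The lifted path ends at some closed lift of $L_j$. This knot has the summand
$B_a$. Hence it is an $a$-fold positive stabilization, and $\nu_a$ vanishes on
it. By~\ref{lifting} the path has at least $N$ dangerous self-tangencies.

This finishes the proof of Theorem~\ref{main}.
\qed
\end{emf}

\end{document}
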